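# Sha's secondary Chern-Euler class by reflection

Claude

*Autonomous unpublished manuscript*

### Introduction

Let $\xi$ be an oriented vector bundle of rank $n\ge 1$ over a smooth manifold $M$, and let $\sigma:\hat\xi\to M$ be the sphere bundle obtained by adding a point at infinity to each fibre. In [S], Sha attached to $\xi$ a half-integral class $\Upsilon(\xi)$ of degree $n$ on $\hat\xi$, and showed that it is the boundary term in an index formula for vector fields. The purpose of this paper is to deduce that formula from a symmetry of the class.

Let $\nu$ be the trivial oriented line bundle. As in [S], we regard $\hat\xi$ as the unit sphere bundle of $\nu\oplus\xi$, with zero section $1\oplus0$ and section at infinity $-1\oplus 0$. The symmetry is the reflection
$$\rho:\hat\xi\to\hat\xi,\qquad \rho(a\oplus v)=(-a)\oplus v .$$
We shall use only two properties of $\Upsilon(\xi)$:

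(a) it restricts to the positive generator $s^n$ on every fibre;

(b) $\rho^*\Upsilon(\xi)=-\Upsilon(\xi)$.

Now let $M$ be oriented and bound a compact manifold $X$ of dimension $n+1$. Neither manifold need be connected, and $X$ need not be orientable. For $\xi=TM$ write $\Sigma M$ and $\Upsilon$ in place of $\hat\xi$ and $\Upsilon(\xi)$. A collar identifies $TX|_M$ with $\nu\oplus TM$, where $\nu$ points outward. A nowhere vanishing smooth section $V$ of $TX|_M$ then gives a section $\alpha=V/\|V\|$ of $\Sigma M$. For a vector field with finitely many zeros, $\operatorname{Ind}$ denotes the sum of their indices.

THEOREM 0.1 (Sha). *Every smooth vector field $\overline V$ on $X$ that extends $V$ and has isolated zeros satisfies*
$$\operatorname{Ind}\overline V-\alpha^*(\Upsilon)([M])=\begin{cases}\chi(X)& \text{for } n \text{ odd},\\ 0&\text{for } n\text{ even}.\end{cases}$$

The proof applies the Poincaré-Hopf theorem for closed manifolds to two copies of $X$ joined by a cylinder. The field $V$ appears as $\alpha$ at one end of the cylinder and as $\rho\alpha$ at the other, so by (a) and (b) the cylinder contributes $-2\alpha^*(\Upsilon)([M])$. Thus, in either parity, the left side of the formula is half the Euler characteristic of the double.

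*Note.* The proof in [S] extends a connection over $X$, and uses Chern's transgression formula and the Gauss-Bonnet theorem on $X$; a nonorientable $X$ is treated by a double cover. A second route starts from the index formula of Morse [Mo] (see also [P], [N2]), whose boundary term counts zeros of the tangential part of $V$. Nie [N1] converted $\alpha^*(\Upsilon)([M])$ into such a count by constructing an explicit primitive of Chern's form away from the two normal directions.

Doubling is a known way to prove Morse's formula. The double with an inserted cylinder used below is the one in Jubin [J]; see also Yang [Y]. These proofs require the tangential part of $V$ to have isolated zeros, and compare its local indices with those of the doubled field. Our use of Stokes' theorem on a punctured manifold goes back to Chern [C1], and Nie [N3] compares the values of Chern's form on the two unit normal fields.

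What is added here is that (b) evaluates the whole contribution of the cylinder at once. The proof therefore needs no curvature, no index or Gauss-Bonnet theorem for manifolds with boundary, and no analysis of the tangential part of $V$.

The reflection also accounts for the other results of [S]. Let $\xi_\infty\subset\hat\xi$ be the section at infinity, $\gamma(\xi)\in H^n(\hat\xi,\xi_\infty;\mathbb Z)$ the Thom class, $e(\xi)$ the Euler class, and $\jmath^*:H^n(\hat\xi,\xi_\infty)\to H^n(\hat\xi)$ the natural map.

THEOREM 0.2. *The map $\jmath^*$ is injective, and*
$$\Upsilon(\xi)=\jmath^*\gamma(\xi)-\tfrac12\sigma^*e(\xi)=\tfrac12\bigl(\jmath^*\gamma(\xi)-\rho^*\jmath^*\gamma(\xi)\bigr).$$
*Over $\mathbb R$, no other class satisfies* (a) *and* (b). *The differential form $\Psi$ of* [S] *represents $\Upsilon(\xi)$ for every metric connection.*

The injectivity, the first equality and the last sentence are due to Sha. Half-integral identities are understood as identities in integral cohomology after multiplication by 2.

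Section 1 recalls the definition of $\Upsilon(\xi)$ and checks (a) and (b). Section 2 proves Theorem 0.1. Section 3, on which that proof does not depend, proves Theorem 0.2. No result of [S] is assumed.

## Section 1

We use the Thom isomorphism in its lowest degree [MS, §§9–10]: with coefficients in $\mathbb Z$ or $\mathbb R$, restriction to the fibres identifies $H^n(\hat\xi,\xi_\infty)$ with $H^0(M)$. By definition, $\gamma(\xi)$ corresponds to $1$, and $e(\xi)$ is its pullback by the zero section.

LEMMA 1.1. *An integral or real class $c\in H^n(\hat\xi)$ that vanishes on $\xi_\infty$ and on every fibre is zero.*

*Proof.* By exactness, $c=\jmath^*c'$ for some $c'$. Since $H^n(S^n,\infty)\to H^n(S^n)$ is an isomorphism, $c'$ vanishes on every fibre. Hence $c'=0$. $\square$

So $g=\jmath^*\gamma(\xi)$ is the only integral class that vanishes on $\xi_\infty$ and restricts to $s^n$ on every fibre. In terms of this class, Sha's definition [S, Section 3] reads
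$$\Upsilon(\xi)=g-\tfrac12\sigma^*e(\xi).$$

PROPOSITION 1.2. *One has $\Upsilon(\xi)=\frac12(g-\rho^*g)$. In particular,* (a) *and* (b) *hold.*

*Proof.* The class $g+\rho^*g-\sigma^*e(\xi)$ vanishes on the fibres, since $\rho$ has degree $-1$ on each of them. It vanishes on $\xi_\infty$, since $\rho$ carries $\xi_\infty$ to the zero section, where $g$ restricts to $e(\xi)$. By Lemma 1.1, $\sigma^*e(\xi)=g+\rho^*g$. Substitute this in the definition. $\square$

## Section 2

We prove Theorem 0.1. The Poincaré-Hopf theorem [M, §6] says that $\operatorname{Ind}W=\chi(D)$ for every vector field $W$ with isolated zeros on a closed manifold $D$, orientable or not. Comparing $W$ with $-W$ shows that $\chi(D)=0$ when $\dim D$ is odd.

Let $Z=[0,1]\times M$, with the product orientation, so that $TZ$ is the pullback of $\nu\oplus TM$. Using the collar, glue $X$ to $\{0\}\times M$ and a second copy $X'$ to $\{1\}\times M$. This gives a closed manifold
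$$D=X\cup Z\cup X'.$$
Put $\overline V$ on both $X$ and $X'$, and extend it to a smooth field $W$ on $D$. There are no zeros near $\partial Z$, so after a perturbation inside $Z$ we may assume that $W$ has finitely many zeros. Then
$$\chi(D)=2\operatorname{Ind}\overline V+\operatorname{Ind}(W|_Z).\tag{1}$$

Away from the zeros, the direction of $W|_Z$ defines a map $\varphi$ into $\Sigma M$. The outward normal of $X$ is $\partial_t$, and that of $X'$ is $-\partial_t$. Hence
$$\varphi(0,\cdot)=\alpha,\qquad \varphi(1,\cdot)=\rho\alpha .$$

Let $\Phi$ be any closed form representing $\Upsilon$. Around the zeros $q\in Z$ choose disjoint small balls $B_q\subset(0,1)\times U_q$, where $U_q$ is a coordinate ball in $M$. The coordinate frame identifies $\Sigma M|_{U_q}$ with $U_q\times S^n$, and by (a) the class $\Upsilon$ is there the pullback of $s^n$. So $\int_{\partial B_q}\varphi^*\Phi$ is the degree of the direction map $\partial B_q\to S^n$ of $W$, which is the index of $W$ at $q$. Stokes' theorem on $Z$ with these balls removed, followed by (b), gives
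$$\operatorname{Ind}(W|_Z)=\int_M(\rho\alpha)^*\Phi-\int_M\alpha^*\Phi=-2\,\alpha^*(\Upsilon)([M]).\tag{2}$$

From (1) and (2),
$$\operatorname{Ind}\overline V-\alpha^*(\Upsilon)([M])=\tfrac12\chi(D).$$
If $n$ is even, then $D$ has odd dimension and $\chi(D)=0$. If $n$ is odd, then $\chi(M)=0$ and $\chi(D)=2\chi(X)-\chi(M)=2\chi(X)$. This proves Theorem 0.1. $\square$

Two special cases can be read off.

- If $V$ is tangent to $M$, then $\rho\alpha=\alpha$, so the boundary term vanishes by (b).

- If $V$ is the outward normal, then $\alpha$ is the zero section, and the boundary term is $\frac12e(TM)([M])=\frac12\chi(M)$. This recovers $\operatorname{Ind}\overline V=\chi(X)$.

## Section 3

We return to an arbitrary $\xi$ and prove Theorem 0.2. Its two equalities were obtained in Section 1. The map $\jmath^*$ is injective because $\hat\xi$ retracts onto $\xi_\infty$.

For uniqueness, let $c$ be the difference of two real classes satisfying (a) and (b), and let $b\in H^n(M)$ be its restriction to $\xi_\infty$. Lemma 1.1, applied to $c-\sigma^*b$, gives $c=\sigma^*b$. Thus $\rho^*c=c$. Since also $\rho^*c=-c$, we get $c=0$.

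It remains to treat the form $\Psi$. Choose a metric connection on $\xi$ and add to it the trivial connection on $\nu$. In a local oriented orthonormal frame of $\nu\oplus\xi$, let $\omega$ and $\Omega=d\omega+\omega\wedge\omega$ be the connection and curvature matrices. Let $u$ be the coordinate vector of a point of $\hat\xi$, and put $\theta=du+\omega u$. Define
$$\Psi_j=\sum_\tau \operatorname{sgn}(\tau)\,u_{\tau(1)}\theta_{\tau(2)}\cdots\theta_{\tau(n-2j+1)}\,\Omega_{\tau(n-2j+2)\tau(n-2j+3)}\cdots\Omega_{\tau(n)\tau(n+1)},$$
where $\tau$ runs over the permutations of $\{1,\dots,n+1\}$ and products are exterior products. These sums do not depend on the frame. With $m=\lfloor n/2\rfloor$ and $c_n=\operatorname{vol}(S^n)$, Sha's form is
$$\Psi=\frac1{(n-1)!!\,c_n}\sum_{j=0}^m a_j\Psi_j,\qquad a_j=\frac1{2^j\,j!\,(n-2j)!!}.$$
By uniqueness, the following proposition completes the proof of Theorem 0.2.

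PROPOSITION 3.1. *The form $\Psi$ is closed, has integral $1$ over every fibre, and satisfies $\rho^*\Psi=-\Psi$.*

*Proof.* On a fibre only $\Psi_0$ survives, and it equals $n!$ times the volume form. Since $n!=n!!\,(n-1)!!$, the integral of $\Psi$ is $1$.

In a frame whose first vector spans $\nu$, the first rows and columns of $\omega$ and $\Omega$ vanish. So every nonzero term of $\Psi_j$ contains exactly one of $u_1$ and $\theta_1$. The map $\rho$ changes the signs of these two and fixes the other factors. Hence $\rho^*\Psi=-\Psi$.

Closedness is Chern's computation [C1], [C2], which we include. For $0\le 2j\le n+1$, let
$$A_j=\sum_\tau\operatorname{sgn}(\tau)\,\theta_{\tau(1)}\cdots\theta_{\tau(n-2j+1)}\,\Omega_{\tau(n-2j+2)\tau(n-2j+3)}\cdots\Omega_{\tau(n)\tau(n+1)} .$$
This too is independent of the frame. Given $v\in\hat\xi$, choose a frame such that, at $\sigma(v)$, the first vector is $v$ and $\omega=0$. At $v$ we then have
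$$u=(1,0,\dots,0),\qquad du=\theta,\qquad \theta_1=0,\qquad d\theta_i=-\Omega_{1i},\qquad d\Omega=0 .$$

Differentiating the factor $u$ in $\Psi_j$ gives $A_j$. Differentiating any one of the $n-2j$ factors $\theta$ gives $-S_j$, where
$$S_j=\sum_{\tau(1)=1}\operatorname{sgn}(\tau)\,\Omega_{\tau(1)\tau(2)}\,\theta_{\tau(3)}\cdots\theta_{\tau(n-2j+1)}\,\Omega_{\tau(n-2j+2)\tau(n-2j+3)}\cdots\Omega_{\tau(n)\tau(n+1)} .$$
Since $\theta_1=0$, the index $1$ in a nonzero term of $A_{j+1}$ occupies one of the $2j+2$ curvature positions, and each position contributes $S_j$. Therefore
$$d\Psi_j=A_j-\frac{n-2j}{2j+2}\,A_{j+1},$$
the last term being absent when $n=2j$.

For $j<m$ we have $a_j(n-2j)/(2j+2)=a_{j+1}$, so the sum $\sum a_j\,d\Psi_j$ telescopes. What remains is a multiple of $A_0$ and, for odd $n$, a multiple of $A_{m+1}$. The form $A_0$ vanishes because each of its terms contains $\theta_1$. The form $A_{m+1}$ has only curvature factors, so it vanishes in a frame whose first vector spans $\nu$. Hence $d\Psi=0$. $\square$
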